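# Burns–Krantz rigidity for maximal Blaschke products without angular derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moucha proved a Burns–Krantz theorem for a maximal Blaschke product $B$, along a non-tangential sequence, at a point where $B$ has a finite angular derivative. We replace the angular derivative by weak conformality, treat tangential sequences, and find the optimal error term along every sequence when $B$ is finite. For contact along a radius, we show that rigidity holds unless $B$ is flat, and we find the critical order of flatness. For arbitrary curves we prove a normalized version with no hypothesis on $B$. Finally, we show that no weaker growth condition can replace Moucha's hypothesis in the theorem for sequences.

## 1. Introduction

Let $\mathcal H$ be the set of holomorphic self-maps of the unit disk $\mathbb D$. We use the hyperbolic metric $ds=2|dz|/(1-|z|^2)$, with distance $d$, area $dA$ and geodesic segments $[a,b]$. Put $\rho=\tanh(d/2)$ and
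$$g^h(z)=\frac{(1-|z|^2)|g'(z)|}{1-|g(z)|^2}.$$
Call a pair $(f,g)$ in $\mathcal H$ **admissible** if $g$ is nonconstant and $f^h\le g^h$ on $\mathbb D$.

A *maximal Blaschke product* (MBP) is a Blaschke product $B$ such that $(f,B)$ is admissible whenever $f\in\mathcal H$ and $f'/B'$ is holomorphic [K, KR]. All nonconstant finite Blaschke products are maximal. For an MBP $B$, admissibility of $(f,B)$ is what [M] calls "$B$ is an MBP for $f$".

### Known results

Burns and Krantz [BK] proved that $f(z)=z+o(|\xi-z|^3)$ at $\xi\in\partial\mathbb D$ forces $f=\mathrm{id}$. Baracco, Zaitsev and Zampieri [BZZ] showed that one non-tangential sequence suffices. Chelst [Ch] and Bolotnikov [Bo] treated finite Blaschke products using conditions at several boundary points. Bracci, Kraus and Roth [BKR] proved rigidity up to an automorphism when $f^h/B^h=1+o((1-|z|)^2)$ along a sequence.

To my knowledge, the strongest result that uses only values of $f-B$ near one boundary point is the following. Later work such as [LQWZ] compares $f$ with the identity on other domains.

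**Theorem A** (Moucha [M]). *Let $B$ be an MBP with a finite angular derivative at $\xi$, that is, $\liminf_{z\to\xi}(1-|B(z)|)/(1-|z|)<\infty$. Let $(f,B)$ be admissible. If $z_n\to\xi$ non-tangentially and $f(z_n)-B(z_n)=o(|\xi-z_n|^3)$, then $f=B$.*

### New results

**Theorem 1 (sequences).** *Let $(f,g)$ be admissible and let $z_n\to\xi\in\partial\mathbb D$ be any sequence in $\mathbb D$ such that*
$$g^h\ge 12/13\quad\text{on }[z_n,z_m]\text{ for all large }n,m.\tag{1.1}$$
*If*
$$d(f(z_n),g(z_n))=o(|\xi-z_n|^2),\tag{1.2}$$
*then $f=g$. If $g$ has no finite angular derivative at $\xi$, then $O$ may replace $o$ in (1.2).*

Since $\rho(f,g)\le |f-g|/(1-|g|)\le C|f-g|/(1-|z|)$, condition (1.2) follows from
$$f(z_n)-g(z_n)=o\big(|\xi-z_n|^2(1-|z_n|)\big).$$
Condition (1.1) holds in each of the following cases.

1. The sequence is non-tangential and $g$ is *weakly conformal* at $\xi$. This means that $g$ has a unimodular angular limit and preserves angles there. Indeed, (P2) and (P3) below then give $g^h\to1$ in hyperbolic neighbourhoods of the radius, and these neighbourhoods are convex.
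2. The sequence is radial and $\liminf_{r\to1}g^h(r\xi)>12/13$.
3. The sequence is arbitrary and $g$ is a finite Blaschke product, since then $g^h\to1$ as $|z|\to1$.

Case 1 contains Theorem A. In case 1, $O$ suffices exactly when Moucha's hypothesis fails. For if $g(\xi)=1$ with finite angular derivative, the standard example $f=(1+3g^2)/(3+g^2)$ satisfies (1.2) with $O$.

**Corollary 2 (optimal error term).** *Let $B$ be a nonconstant finite Blaschke product, let $z_n\to\xi\in\partial\mathbb D$, and let $\varepsilon_n>0$. The following are equivalent.*

*(i) If $(f,B)$ is admissible and $\liminf|f(z_n)-B(z_n)|/\varepsilon_n=0$, then $f=B$.*

*(ii) $\varepsilon_n=O(|\xi-z_n|^2(1-|z_n|))$.*

For $B=\mathrm{id}$, the sufficiency of (ii) also follows from the Berkson–Porta representation of $f-\mathrm{id}$; compare [S].

The next two theorems have no hypothesis like (1.1).

**Theorem 3 (radii).** *Let $\xi\in\partial\mathbb D$.*

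*(a) Let $(f,g)$ be admissible and $f(r\xi)-g(r\xi)=o((1-r)^3)$ as $r\to1$. Then either $f=g$, or $g'(r\xi)=O((1-r)^\beta)$ for every $\beta<1$. In particular, $f=g$ whenever $\limsup_{r\to1}|g(r\xi)|=1$.*

*(b) For every MBP $B$ with $B'(r\xi)=o(1-r)$ there is an admissible pair $(f,B)$ with $f\neq B$ and $f(r\xi)-B(r\xi)=o((1-r)^3)$.*

So the radial Burns–Krantz theorem holds for every MBP at almost every boundary point, and the critical flatness exponent is $\beta=1$.

**Theorem 4 (curves).** *Let $(f,g)$ be admissible, and let $V$ be the meromorphic function $(f-g)/g'$. If $V(z)=o((1-|z|)^3)$ along some curve tending to $\partial\mathbb D$, then $f=g$.*

*More precisely, let $f\ne g$ and $\Omega_\varepsilon=\{z:|V(z)|<\varepsilon(1-|z|)^3\}$. There is $C$ such that for all small $\varepsilon$, each component of $\Omega_\varepsilon$ has hyperbolic diameter at most $C\varepsilon$ and lies within distance $C\varepsilon$ of a zero of $f-g$.*

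**Theorem 5 (examples).**

*(a) Some MBP is weakly conformal at $1$ but has no finite angular derivative there.*

*(b) Some MBP has no finite angular derivative at any point.*

*(c) Let $\omega:[0,1)\to[1,\infty)$ increase to $\infty$. There are an MBP $B$ with $1-B(r)=O(\omega(r)(1-r))$, an admissible pair $(f,B)$ with $f\ne B$, and $r_n\uparrow1$ with $f(r_n)=B(r_n)$.*

By (a), Theorem 1 is strictly stronger than Theorem A even for MBPs and non-tangential sequences. For the product in (b), Theorem A applies nowhere, while Theorem 3 gives rigidity almost everywhere. By (c), condition (1.1) cannot be dropped, and the growth condition in Theorem A cannot be relaxed by any unbounded factor.

I do not claim that $12/13$ is optimal. Theorem 3 leaves open the case in which $B'(r\xi)$ is $O((1-r)^\beta)$ for all $\beta<1$ but is not $o(1-r)$.

## 2. Preliminaries

Positive constants $c,C$ may depend on $f,g$ unless called absolute. Let $K(z)$ be the closed hyperbolic disk of radius $1$ about $z$, and write $k=g^h$. We use four known facts.

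**(P1)** By the Schwarz–Pick lemma, $1-|g(z)|\ge c(1-|z|)$.

**(P2)** (Golusin; Beardon [Be].) Where $k>0$, the hyperbolic gradient satisfies $|\nabla k|\le1-k^2$. Thus $\operatorname{artanh}k$ is $1$-Lipschitz for $d$, unless $g$ is an automorphism and $k\equiv1$.

**(P3)** ([GKMR, Theorems 1 and 2]; see also [IU, Theorem B.1].) The map $g$ is weakly conformal at $\xi$ if and only if $k(r\xi)\to1$. It has a finite angular derivative at $\xi$ if and only if $\int_{[0,\xi)}(1-k)\,ds<\infty$. The second property implies the first.

**(P4)** ([He, K, KR]; see also [KMR, §4].) The critical sets of nonconstant maps in $\mathcal H$ are the zero sets of nonzero functions in the Bergman space $A_1^2$ with weight $1-|z|^2$. Each is the critical set of an MBP $B$, unique up to postcomposition with an automorphism. Moreover, $B^h\,ds$ dominates every conformal pseudometric of curvature at most $-1$ with that zero set.

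If $B$ is an MBP and $\Theta$ is a Blaschke product, then $\Theta B'\in A_1^2$, and $|\Theta|B^h\,ds$ has curvature at most $-1$. So there is an MBP $\widetilde B$ whose critical set is the zero set of $\Theta B'$, and
$$|\Theta|B^h\le\widetilde B^h\le B^h.\tag{2.1}$$

### Normalization at a point

Let $(f,g)$ be admissible. Then $f'/g'$ is locally bounded, hence holomorphic. Put $S_z(\zeta)=(z+\zeta)/(1+\bar z\zeta)$. For fixed $z\in\mathbb D$ define
$$F=S_{g(z)}^{-1}\circ f\circ S_z,\qquad G=S_{g(z)}^{-1}\circ g\circ S_z,\qquad h=F-G,\qquad p=F'/G'-1.$$
Then $(F,G)$ is admissible, $G(0)=0$, $|G'(0)|=k(z)$ and $h'=pG'$. Define $E(z)$ and $N(z)\ge1$ by
$$E(z)=|h(0)|+|p(0)|,\qquad \max_{|\zeta|\le1/2}|G(\zeta)|=2^{-N(z)}.$$
Thus $E$ compares the $1$-jets of $f$ and $g$, and $N$ measures how flat $g$ is. With $N=N(z)$, the three circles theorem gives
$$\max_{|\zeta|\le r}|G|\ge r^N\quad(0<r\le\tfrac12),\qquad \max_{|\zeta|\le r}|G|\le r^N\quad(\tfrac12\le r<1).\tag{2.2}$$

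Let $d(0,\zeta)=t$. The disk $\{\rho(\cdot,\zeta)\le1/2\}$ lies in the Euclidean disk about $0$ of radius $\tanh\frac{t+\log3}2\le\exp(-\frac23e^{-t})$. So $|G|\le m:=\exp(-\frac23Ne^{-t})$ on it. Cauchy's estimate gives $G^h(\zeta)\le\min\{1,2m/(1-m^2)\}\le3m$. Since $e^{-x}\le 1/x$, we obtain
$$k(w)\le 5e^{d(z,w)}/N(z)\qquad(z,w\in\mathbb D).\tag{2.3}$$
Fixing $w$ with $k(w)>0$ gives
$$N(z)\le C/(1-|z|).\tag{2.4}$$

**Lemma 6.** *Let $f=T\circ g$ with $T\in\operatorname{Aut}(\mathbb D)\setminus\{\mathrm{id}\}$. Then $E(z)\ge c(1-|z|)$, and there is $w_0\in\overline{\mathbb D}$ with $\rho(f,g)\ge c|g-w_0|$.*

*Proof.* Write $T(w)=(\alpha w+\gamma)/(\bar\gamma w+\bar\alpha)$ with $|\alpha|^2-|\gamma|^2=1$. Then
$$\sinh\frac{d(Tw,w)}2=\frac{|\bar\gamma w^2+(\bar\alpha-\alpha)w-\gamma|}{1-|w|^2}.$$
The polynomial is either a nonzero multiple of $w$, or has two roots whose product is unimodular. Hence $\rho(Tw,w)\ge c|w-w_0|$, where $w_0$ is a root of least modulus.

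Put $T_w=S_w^{-1}\circ T\circ S_w$ and $e(w)=|T_w(0)|+|T_w'(0)-1|$. This function is continuous and positive on $\mathbb D$, and $e(w)\ge\rho(Tw,w)$. Hence $e(w)\ge c(1-|w|)$. Now use $E=e\circ g$ and (P1). ∎

## 3. A Hopf lemma with a gain

The function $\eta=1-(f^h/g^h)^2$ is smooth on $\mathbb D$ with values in $[0,1]$. If $\eta\equiv0$, then $f\circ g^{-1}$ is locally a hyperbolic isometry, so $f=T\circ g$ for an automorphism $T$.

Let $\Delta$ be the hyperbolic Laplacian. Where $f'g'\neq0$, the curvature equation gives $\Delta\log(1-\eta)=-2k^2\eta$. Since $\Delta v\ge v\,\Delta\log v$ for positive $v$, we get
$$\Delta\eta\le2k^2\eta.\tag{3.1}$$
This holds everywhere by continuity, and it is trivial if $f$ is constant.

The bound $\eta\ge c(1-|z|)^2$ for $\eta\not\equiv0$ is due to [BKR]. We need two improvements of it.

**Lemma 7.** *There is an absolute constant $C$ such that*
$$\int_{K(w)}\eta\,dA\le C\Big(e^{d(z,w)}+\frac{e^{2d(z,w)}}{N(z)}\Big)\eta(z)\qquad(z,w\in\mathbb D).\tag{3.2}$$
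*If $\eta\not\equiv0$, then:*

*(a) $\eta(z)\ge cN(z)(1-|z|)^2$ on $\mathbb D$;*

*(b) if $g$ has no finite angular derivative at $\xi$, then $\eta(z)/(1-|z|)^2\to\infty$ as $z\to\xi$.*

*Proof.* Fix $z$ and put $N=N(z)$. Let $M(t)$ and $P(t)$ be the means of $\eta$ and $(1-k^2)\eta$ over the hyperbolic circle of radius $t$ about $z$. By (3.1),
$$(M'\sinh t)'\le2(M-P)\sinh t.\tag{3.3}$$
For $J=M/\cosh t$ this becomes
$$(J'\sinh t\cosh^2t)'\le-2P\sinh t\cosh t.\tag{3.4}$$
In particular, $J$ is nonincreasing.

By (2.3), $M-P\le25N^{-2}e^{2t}M$. Integrating (3.3) gives
$$M'(t)\le25N^{-2}e^{2t}\max_{[0,t]}M.$$
By Gronwall's inequality, $M(t)\le e^{25/2}\eta(z)$ for $t\le\log N$. For larger $t$ we use the monotonicity of $J$. Together these give $M(t)\le C(1+e^t/N)\eta(z)$ for all $t$. Integrating against $2\pi\sinh t\,dt$ up to $d(z,w)+1$ proves (3.2).

If $\eta\not\equiv0$, then (3.2) shows that $\eta>0$ everywhere. Taking $w=0$ and using (2.4) gives (a).

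For (b), integrate (3.4) twice, using $J\ge0$ and
$$\int_s^\infty\frac{dt}{\sinh t\cosh^2t}\ge\int_s^\infty\frac{\sinh t\,dt}{\cosh^4t}=\frac1{3\cosh^3s}.$$
The result is
$$\eta(z)\ge\frac1{3\pi}\int_{\mathbb D}\frac{(1-k(w)^2)\,\eta(w)}{\cosh^2d(z,w)}\,dA(w).$$
We have $\cosh d(z,w)\le2|1-\bar zw|^2/((1-|z|^2)(1-|w|^2))$. So (a) and Fatou's lemma give
$$\liminf_{z\to\xi}\frac{\eta(z)}{(1-|z|)^2}\ge c\int_{\mathbb D}(1-k(w))\frac{(1-|w|)^4}{|\xi-w|^4}\,dA(w).$$
Within distance $1$ of the radius, the last fraction is bounded below. By (P2), $1-k$ varies by a bounded factor on each disk $K(w)$. So the integral is at least $c\int_{[0,\xi)}(1-k)\,ds$, which is infinite by (P3). ∎

Since $|1+p(0)|=\sqrt{1-\eta(z)}\,(1-|F(0)|^2)$, we have $E\ge\eta/2$. Lemmas 6 and 7 and (2.4) therefore give
$$E(z)\ge cN(z)(1-|z|)^2\qquad\text{whenever }f\ne g.\tag{3.5}$$

## 4. Sequences

The idea of integrating $f^h\le g^h$ along the preimage of a geodesic comes from [M, Lemma 4.4]. The next lemma supplies such a preimage without any boundary regularity. Related uses of distortion to control geodesics appear in [IU].

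**Lemma 8.** *Let $a\ne b$ and $k\ge12/13$ on $[a,b]$. There is an arc $\Gamma$ from $a$ to $b$, within distance $\log\frac32$ of $[a,b]$, on which $k\ge4/5$ and which $g$ maps diffeomorphically onto $[g(a),g(b)]$.*

*Proof.* Let $W_t$ be the closed $t$-neighbourhood of $[a,b]$. Put $t_1=\log\frac32$ and $t_0=\operatorname{artanh}\frac38$. Then $t_0<t_1$, because $\tanh t_1=5/13$. Since $\operatorname{artanh}\frac{12}{13}=\log5$, (P2) gives on $W_{t_1}$
$$k\ge\tanh\log\frac{10}3=\frac{91}{109}>\frac45,\qquad|\nabla\log k|\le\frac{1-k^2}k\le\frac{3600}{9919}<\frac38.$$

Define a retraction $\Pi:W_{t_1}\to W_{t_0}$ as follows. A point $z$ at distance $t>t_0$ from $[a,b]$ moves along the shortest geodesic towards $[a,b]$ until its distance is $t_0$.

In Fermi coordinates along the segment, the metric is $dt^2+\cosh^2t\,dx^2$. In polar coordinates at its ends, it is $dt^2+\sinh^2t\,d\theta^2$. Hence $\Pi$ multiplies hyperbolic length at $z$ by at most
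$$\max\Big\{\frac{\cosh t_0}{\cosh t},\frac{\sinh t_0}{\sinh t}\Big\}=\frac{\cosh t_0}{\cosh t}\le e^{-3(t-t_0)/8}.$$
Also $k(\Pi z)\le e^{3(t-t_0)/8}k(z)$. So $\Pi$ does not increase length in the metric $k\,ds$.

Take a $k\,ds$-shortest path from $a$ to $b$ in the compact set $W_{t_1}$, and let $\Gamma$ be its image under $\Pi$. Then $\Gamma$ is also shortest, and it lies in the interior of $W_{t_1}$. So it is a geodesic of $k\,ds$. As $g$ is a local isometry from $k\,ds$ to $ds$ there, $g\circ\Gamma$ is a hyperbolic geodesic. ∎

**Proof of Theorem 1.** Suppose $f\ne g$, and put $D(z)=d(f(z),g(z))$. Let $a=z_n$ and $b=z_m$ be distinct, with $m>n$ large, and take $\Gamma$ from Lemma 8.

*Case $\eta\equiv0$.* By (P1), $|g'|\ge c$ on $\Gamma$. So $[g(a),g(b)]$ has Euclidean length at least $c|a-b|$. A geodesic segment is at most $\pi/2$ times as long as its chord. Lemma 6 now gives
$$D(a)+D(b)\ge c|g(a)-g(b)|\ge c'|a-b|.$$
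Letting $m\to\infty$ gives $D(z_n)\ge c'|\xi-z_n|$. This contradicts (1.2), even with $O$.

*Case $\eta\not\equiv0$.* By the triangle inequality,
$$D(a)+D(b)\ge d(g(a),g(b))-d(f(a),f(b))\ge\int_\Gamma(g^h-f^h)\,ds\ge\frac25\int_\Gamma\eta\,ds.$$
Nearest-point projection maps $\Gamma$ onto $[a,b]$. It is $1$-Lipschitz and changes $1-|z|$ by a bounded factor. Hence
$$\int_\Gamma(1-|z|)^2\,ds\ge c\int_{[a,b]}(1-|z|)\,|dz|\ge c'|a-b|^2.$$
The last step uses that $1-|z|\ge c\ell$ on the Euclidean middle third of a geodesic segment of Euclidean length $\ell$.

Let $A_n$ be the infimum of $\eta/(1-|z|)^2$ over the arcs $\Gamma$ for all $m>n$. Letting $m\to\infty$ gives
$$D(z_n)\ge cA_n|\xi-z_n|^2.$$
By Lemma 7(a), $A_n\ge c$, which contradicts (1.2).

The arcs tend uniformly to $\xi$ as $n\to\infty$. So if there is no finite angular derivative, Lemma 7(b) gives $A_n\to\infty$. This contradicts the $O$-version. ∎

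**Proof of Corollary 2.** For (ii)⇒(i), apply Theorem 1 to a subsequence.

Suppose (ii) fails. We may assume $B(\xi)=1$. Put $w_n=B(z_n)$ and $\kappa_n=|\xi-z_n|^2(1-|z_n|)/\varepsilon_n$. Pass to a subsequence with $\sum\sqrt{\kappa_n}<\infty$ and $w_n\ne0$. With $\sigma_n=w_n/|w_n|$, define
$$H(w)=\sum_n\sqrt{\kappa_n}\,\frac{\sigma_n+w}{\sigma_n-w},\qquad\frac{1+\phi(w)}{1-\phi(w)}=\frac{1+w}{1-w}+\frac1{H(w)}.$$
Since $\operatorname{Re}H>0$, we have $\phi\in\mathcal H$. Moreover,
$$\phi(w)-w=\frac{(1-w)^2}{2H(w)+1-w},\qquad\operatorname{Re}H(w_n)\ge\frac{\sqrt{\kappa_n}}{1-|w_n|}.$$
Put $f=\phi\circ B$. Then $(f,B)$ is admissible, $f\ne B$, and
$$|f(z_n)-B(z_n)|\le\kappa_n^{-1/2}|1-w_n|^2(1-|w_n|)\le C\sqrt{\kappa_n}\,\varepsilon_n.$$
So (i) fails. ∎

## 5. The local structure of $f-g$

Without (1.1), $g$ may have many critical points near $z$. Passing from $h'$ to $h$ then costs a factor $N(z)$. This is exactly the factor gained in (3.5).

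**Lemma 9.** *Let $r_0=1/2000$. Normalize at $z$, put $N=N(z)$, and suppose $|h(0)|<|p(0)|$. Then, with absolute constants:*

*(a) $|p(\zeta)-p(0)|\le|p(0)|/2$ for $|\zeta|\le r_0$.*

*(b) $|h'(0)|\le CN\max_I|h|$ for every diameter $I$ of $\{|\zeta|\le r_0\}$.*

*(c) There are zeros $a_1,\dots,a_m$ of $h$, with $0\le m\le CN$, such that*
$$\Big|\frac{h'(\zeta)}{h(\zeta)}-\sum_{j=1}^m\frac1{\zeta-a_j}\Big|\le CN\qquad(|\zeta|\le r_0/10).$$

*Proof.* (a) Put $R=1/8$, $p_0=|p(0)|$ and $Q=\max_{|\zeta|\le R}(R-|\zeta|)^2|p(\zeta)|$. On $|\zeta|\le R$ we have $|G|\le R$ and $|G'|\le3/2$. Admissibility gives
$$|1+p|\le\frac{1-|F|^2}{1-|G|^2}\le1+\frac{2|G||h|}{1-|G|^2}\le1+\frac{|h|}3,$$
so $\operatorname{Re}p\le|h|/3$. Integrating $h'=pG'$ gives $|h(\zeta)|\le p_0+\frac32Q/(R-|\zeta|)$.

Let $|\zeta|=s<R$. The Borel–Carathéodory inequality on the disk of radius $(R+s)/2$ yields
$$|p(\zeta)-p(0)|\le\frac{4R}{R-s}\Big(\frac43p_0+\frac Q{R-s}\Big).$$
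Hence $Q\le\frac{19}3R^2p_0+\frac12Q$, so $Q\le13R^2p_0$. Thus $|p|\le52p_0$ on $|\zeta|\le1/16$. Schwarz's lemma for $p-p(0)$ gives (a).

*A doubling estimate.* By (a), $|h|\le2p_0$ on $|\zeta|\le r_0$. Put $r=r_0/20$. By (2.2), $|G'|\ge r^{N-1}$ at some point of $|\zeta|\le r$, and there $|h'|\ge\frac12p_0r^{N-1}$. Cauchy's estimate gives $\max_{|\zeta|\le2r}|h|\ge\frac12p_0r^N$. So a constant multiple $h_1$ of $h(r_0\zeta)$ satisfies
$$\max_{|\zeta|\le1}|h_1|=1,\qquad\max_{|\zeta|\le1/10}|h_1|\ge e^{-n},\qquad n:=\log(4r^{-N})\le CN.$$

(b) Let $\mu$ be the maximum of $|h_1|$ on a diameter of the unit disk. In either half-disk, the diameter has harmonic measure at least $1/2$ at points with $|\zeta|\le1/10$. The two-constants theorem gives $\mu\ge e^{-2n}$.

The Taylor polynomial of $h_1$ of degree $\ell=\lceil3n\rceil$ differs from $h_1$ by at most $2^{-\ell}\le\mu$ on $|\zeta|\le1/2$. So it is bounded by $2\mu$ on the middle half of the diameter. Bernstein's inequality at the midpoint gives $|h_1'(0)|\le4\ell\mu$.

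(c) We use Landau's lemma [Ti, §3.9, Lemma α]. It states that if $|h_1|\le e^n|h_1(\zeta_0)|$ on $|\zeta-\zeta_0|\le s$, with $n>1$, then
$$\Big|\frac{h_1'}{h_1}-\sum_a\frac1{\zeta-a}\Big|\le \frac{Cn}s\qquad\text{on }|\zeta-\zeta_0|\le s/4,$$
where $a$ runs over the zeros in $|a-\zeta_0|\le s/2$. By Jensen's formula there are at most $n/\log2$ such zeros. Take $s=9/10$, let $\zeta_0$ maximize $|h_1|$ on $|\zeta|\le1/10$, and rescale. ∎

To return to $f$ and $g$, put $w=g(z)$. Direct calculation gives
$$(f-g)\circ S_z=\frac{(1-|w|^2)\,h}{(1+\bar wF)(1+\bar wG)},\qquad V\circ S_z=S_z'\,\frac{1+\bar wG}{1+\bar wF}\,\frac h{G'}.\tag{5.1}$$

## 6. Radii and curves

**Proof of Theorem 3(a).** Assume $\xi=1$ and $f\ne g$. Normalize at $z=r\in(0,1)$ and let $I=[-r_0,r_0]$. Then
$$\max_I|h|\ge c\,\frac{E(r)}{N(r)}\,|G'(0)|.$$
This is immediate if $|h(0)|\ge|p(0)|$, and it follows from Lemma 9(b) otherwise. By (5.1),
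$$\max_{S_r(I)}|f-g|\ge c\,\frac{E(r)}{N(r)}\,(1-r)|g'(r)|.$$
The set $S_r(I)$ is a real interval on which $1-x$ is comparable to $1-r$. So the hypothesis gives
$$\frac{E(r)}{N(r)}\,|g'(r)|=o((1-r)^2).\tag{6.1}$$

By (3.5) and (6.1), $g'(r)\to0$. Hence $g(r)=\sigma+o(1-r)$ for some $\sigma$, and (P1) forces $|\sigma|<1$. This already proves the last assertion of (a). By Lindelöf's theorem, $g\to\sigma$ non-tangentially, so $N(z)\to\infty$ as $z\to1$ non-tangentially.

We claim that for every $\varepsilon>0$,
$$E(r)\ge c_\varepsilon(1-r)^{1+\varepsilon}.\tag{6.2}$$
If $\eta\equiv0$, this follows from Lemma 6. Otherwise put $x(t)=\tanh(t/2)$ and $m(t)=\min_{K(x(t))}\eta>0$. Fix $L\ge1$. For large $t$ and $0\le s\le L$, we have $N\ge e^L$ on $K(x(t+s))$. So (3.2) gives
$$m(t)\le C_0e^L\,m(t+s)$$
with $C_0$ absolute. Choose $L$ with $C_0\le e^{\varepsilon L}$ and iterate. This gives $m(t)\ge c_\varepsilon e^{-(1+\varepsilon)t}$, and (6.2) follows from $E\ge\eta/2$.

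Finally, Cauchy's estimate gives $(1-r)|g'(r)|\le|G'(0)|\le2^{1-N(r)}$. At any $r$ with $|g'(r)|\ge1-r$ we thus have $N(r)\le C\log\frac2{1-r}$. At such $r$, (6.1) and (6.2) give
$$|g'(r)|\le C_\varepsilon(1-r)^{1-\varepsilon}\log\frac2{1-r}.$$
Hence $g'(r)=O((1-r)^\beta)$ for every $\beta<1$. ∎

**Proof of Theorem 3(b).** Let $\xi=1$. As above, $B(r)$ converges to a point of $\mathbb D$. Automorphisms are Euclidean bi-Lipschitz, so we may assume that the limit is $0$. Then $B(r)=o((1-r)^2)$.

By (2.1) with $\Theta(z)=z$, there is an MBP $f$ with $|z|B^h\le f^h\le B^h$ such that $q=f'/B'$ vanishes exactly at $0$. The curve $f([r,1))$ has hyperbolic length $o((1-r)^2)$. After postcomposing $f$ with an automorphism, we therefore have $f(r)=o((1-r)^2)$.

Apply the two-constants theorem in the two halves of the disk $|z-r|<(1-r)/2$. It gives $|f|,|B|=O(1-r)$ on $|z-r|\le(1-r)/20$. On this smaller disk, the harmonic function
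$$\log|q|=\log\frac{f^h}{B^h}+\log\frac{1-|f|^2}{1-|B|^2}$$
is therefore $O(1-r)$. The gradient estimate for harmonic functions gives $q'(r)/q(r)=O(1)$. Hence $q(r)=e^{i\theta}+O(1-r)$ for some real $\theta$.

Replace $f$ by $e^{-i\theta}f$. Then $(f-B)'(r)=B'(r)(q(r)-1)=o((1-r)^2)$. Integrating from $r$ to $1$ gives $f(r)-B(r)=o((1-r)^3)$. Since $q(0)=0$, we have $f\neq B$. ∎

Products as in (b) exist. Give $1-2^{-j}$ critical multiplicity $j^2$ for each $j\ge1$; this is a Blaschke sequence. Schwarz's lemma on $|z-1+2^{-j}|<\frac342^{-j}$ gives $|B'(r)|\le2^{j+2}(2/3)^{j^2}$ for $2^{-j-1}\le1-r\le2^{-j}$.

**Proof of Theorem 4.** We need one result on Cauchy transforms. A continuum $X$ has analytic capacity at least $\frac14\operatorname{diam}X$. By Tolsa's theorem [To1], $X$ carries a measure $\mu$ of linear growth, with $\mu(X)\ge c\operatorname{diam}X$, whose Cauchy integral is bounded on $L^2(\mu)$. The Cauchy transform then maps finite measures boundedly into $L^{1,\infty}(\mu)$. All these bounds are absolute; see [To2, Chapters 2, 4 and 6]. Applied to a sum of point masses, this says
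$$\Big|\sum_{j=1}^m\frac1{\zeta-a_j}\Big|\ge t\ \text{ on }X\setminus\{a_1,\dots,a_m\}\quad\Longrightarrow\quad\operatorname{diam}X\le \frac{Cm}t.\tag{6.3}$$

Let $f\ne g$ and $z\in\Omega_\varepsilon$. Normalize at $z$, and put
$$\delta=(1-|z|)^2,\qquad Y=S_z^{-1}(\Omega_\varepsilon)\cap\{|\zeta|\le r_0/10\}.$$
By (5.1), $|h/G'|\le C\varepsilon\delta$ on $Y$. In particular, $|h(0)|\le C\varepsilon\delta$. For $\varepsilon$ small, independently of $z$, (3.5) then gives $|p(0)|>|h(0)|$ and $|p(0)|\ge cN\delta$.

By Lemma 9(a), $|h'/h|=|pG'/h|\ge cN/\varepsilon$ on $Y$. By Lemma 9(c), for small $\varepsilon$,
$$\Big|\sum_{j=1}^m\frac1{\zeta-a_j}\Big|\ge\frac{cN}{2\varepsilon}\quad\text{on }Y,\qquad m\le CN.$$
Taking $\zeta=0$ shows that $|a_j|\le C\varepsilon$ for some $j$. The point $S_z(a_j)$ is a zero of $f-g$.

By (6.3), every path in $Y$ has diameter at most $C\varepsilon$. For small $\varepsilon$, such a path starting at $0$ cannot reach $|\zeta|=r_0/10$. So the component of $\Omega_\varepsilon$ containing $z$ has hyperbolic diameter at most $C\varepsilon$.

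Every tail of a curve tending to $\partial\mathbb D$ has infinite hyperbolic diameter. This proves the first assertion. ∎

## 7. Proof of Theorem 5

**(a)** Identify the source disk with the upper half-plane, so that the radius $[0,1)$ becomes $\{iy:y\ge1\}$. Put $c_j=2^je^{i/\sqrt j}$ for $j\ge1$. Then
$$1-\rho(iy,c_j)^2=\frac{4y\operatorname{Im}c_j}{|iy-\bar c_j|^2}\asymp j^{-1/2}\min\{2^{-j}y,\,2^j/y\}.$$
The sum over $j$ is finite and tends to $0$ as $y\to\infty$. So the Blaschke product $\Theta$ with zeros $c_j$ satisfies $|\Theta(iy)|\to1$. By (2.1), the MBP $B$ with critical set $\{c_j\}$ satisfies $B^h\ge|\Theta|$. By (P3), it is weakly conformal at the end of the radius.

By (P2), $B^h(w)\le\tanh d(w,c_j)$. So $1-B^h(iy)\ge c/j$ for $2^j\le y\le2^{j+1}$, and the integral in (P3) diverges.

**(b)** The Horowitz-type product $\prod_{j\ge0}(1-2z^{4^j})$ is $O((1-|z|)^{-\log3/\log4})$, so it lies in $A_1^2$. Every point of $\mathbb D$ is within a bounded hyperbolic distance of one of its zeros. By (P2), the MBP with this critical set has $\sup B^h<1$. Now apply (P3).

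**(c)** Put $x(\tau)=\tanh(\tau/2)$. Let $L\ge4$ be an absolute constant, to be fixed below. Take $0=t_0<t_1<\cdots$ with
$$t_{j+1}-t_j\ge L,\qquad t_{2j}-t_{2j-1}=L.$$
Let $\Theta$ be the Blaschke product with zeros $x(t_j)$, $j\ge1$. Let $B$ be an MBP with these critical points, and let $f$ be an MBP with these critical points and $0$. By (2.1),
$$B^h\ge|\Theta|,\qquad|z|B^h\le f^h\le B^h.$$
Normalize so that $B(0)=f(0)=0$, $B'(0)>0$ and $f''(0)>0$. By uniqueness, both maps are real on $(-1,1)$. Both derivatives have sign $(-1)^j$ on $(x(t_j),x(t_{j+1}))$.

*Step 1: decay.* In Steps 1 and 2 the constants are absolute and independent of $L$. The function $u=\log(B^h/f^h)=-\frac12\log(1-\eta)$ is subharmonic on $\mathbb D\setminus\{0\}$ and satisfies $0<u\le\log(1/|z|)$. In particular, $u\asymp\eta$ where $d(0,z)\ge2$.

Put $U(\tau)=u(x(\tau))$ for $|\operatorname{Im}\tau|<\pi/2$, and $U=0$ otherwise. Then $U$ is continuous and subharmonic on $\operatorname{Re}\tau>0$. Note that $d(x(s+iy),x(s))\le\log(2/\cos y)$. The sub-mean-value inequality on $K(x(s+iy))$ and (3.2) therefore give
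$$U(s+iy)\le \frac{C\,U(t)}{\cos^2y}\qquad(s,t\ge3,\ |s-t|\le2,\ |y|<\pi/2).\tag{7.1}$$

We also use the Hardy–Littlewood inequality for nonnegative subharmonic functions,
$$U(\tau_0)^{1/4}\le C\iint_{|\tau-\tau_0|<1}U^{1/4}.$$
To prove it, maximize $(1-|\tau-\tau_0|)^8U(\tau)$ at a point $\tau_1$. Then apply the sub-mean-value inequality on the disk of radius $(1-|\tau_1-\tau_0|)/2$ about $\tau_1$, where $U\le2^8U(\tau_1)$.

Since $(\cos y)^{-1/2}$ is integrable, this inequality and (7.1) give $U(t+iy)\le CU(t)$ for $t\ge4$. The maximum principle for bounded subharmonic functions in a half-strip now yields
$$U(t+s)\le Ce^{-s}U(t)\qquad(t\ge4,\ s\ge0).\tag{7.2}$$

*Step 2: coincidences.* For real $t$, put $\Phi_B(t)=2\operatorname{artanh}B(x(t))$, and define $\Phi_f$ likewise. On $(t_j,t_{j+1})$,
$$\Phi_B'=(-1)^jB^h(x(t)),\qquad(\Phi_B-\Phi_f)'=(-1)^jB^h(x(t))\,(1-e^{-U(t)}).$$
By (7.2), $\Phi_B-\Phi_f$ has a finite limit at $\infty$. Postcomposing $f$ with a hyperbolic translation along $(-1,1)$ adds a constant to $\Phi_f$. So we may assume that the limit is $0$.

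On $[t_j+1,t_j+2]$ we have
$$B^h(x(t))\ge\prod_{i\ge1}\tanh\frac{|t-t_i|}2\ge c,$$
and $U(t)\ge cU(t_j)$ by (7.1) when $j\ge1$. Integrate from $t_j$ to $\infty$, and bound the part beyond $t_{j+1}$ by (7.2). This gives
$$(-1)^j(\Phi_f-\Phi_B)(t_j)\ge(c-Ce^{-L})\,U(t_j)\qquad(j\ge1).$$
Fix $L$ so that the right side is positive. Then $f-B$ has a zero in every interval $(x(t_j),x(t_{j+1}))$ with $j\ge1$. Also $f\ne B$, since $f'(0)=0\ne B'(0)$.

*Step 3: growth.* Let $n(t)=\#\{j\ge1:t_j\le t\}$. We have
$$1-B^h(x(s))\le1-|\Theta(x(s))|\le2\sum_{j\ge1}e^{-|s-t_j|}.$$
Each interval on which $\Phi_B$ decreases has length $L$. Hence $t-\Phi_B(t)\le(2L+4)n(t)+4$, and
$$0<1-B(x(t))\le2e^{-\Phi_B(t)}\le Ce^{(2L+4)n(t)}(1-x(t)).$$
Choose the pairs $(t_{2j-1},t_{2j})$ so sparse that $e^{(2L+4)n(t)}\le\omega(x(t))$ for all $t\ge0$. This completes the proof. ∎
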